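\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Kinetic interacting particle systems observed without labels:\\ a phase transition in parameter estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
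The positions of $N$ interacting kinetic particles in $\R^d$ are recorded at step $\Delta=T/n$, without labels and possibly among false detections. We show that inference changes abruptly at $N\Delta^{3d/2}\asymp1$. If this quantity tends to zero faster than a certain power of $1/\log n$, a polynomial-time procedure estimates the drift efficiently at rate $\sqrt N$ and the diffusion coefficient at the optimal rate $\sqrt{Nn}$, as if the labels were known. If it tends to infinity, no estimator attains the rate $\sqrt{Nn}$. With false detections the loss is discontinuous. For $d\ge2$, the minimax rate for the diffusion coefficient falls to $\sqrt N$ as soon as $N\Delta^{3d/2}$ exceeds a constant, so that the whole recording gives no better rate than one frame. At equilibrium, the accuracy for the friction coefficient is then limited by $n$ alone, however large $N$ is. The proofs use a tracking rule that preserves martingale estimating functions, and a second moment bound for the score of a trajectory hidden in Poisson noise.
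\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about parameter estimation for interacting kinetic particles that the observer cannot tell apart. Particle $i\in\{1,\dots,N\}$ has position $Y^i$ and velocity $X^i$ in $\R^d$, and $Z^i=(Y^i,X^i)$ solves
\begin{equation}\label{ips}
dY^i_t=X^i_t\,dt,\qquad dX^i_t=b(Z^i_t,\Pi^N_t)\,dt+\sigma\,dB^i_t,\qquad \Pi^N_t:=\frac1N\sum_{k=1}^N\delta_{Z^k_t},
\end{equation}
on a fixed interval $[0,T]$, with independent Brownian motions $B^i$. Such systems describe suspensions, plasmas, migrating cells and animal groups.

In many experiments the data come from a camera. A camera does not record velocities, which leads to the partial observation problem of Amorino and Pilipauskait\.e \cite{AP}. It does not record the index $i$ either. Each frame is a cloud of points, some of them spurious, and these points have to be linked into trajectories. The estimation theory for \eqref{ips} takes this step for granted. Yet it lets $N\to\infty$ in a fixed region of space, which is when linking becomes difficult. We ask when the step is harmless, and what can still be estimated when it is not.

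With time step $\Delta$, linear extrapolation from two frames predicts the next position of a particle up to an error of order $\Delta^{3/2}$. The number of points competing for this prediction is of order
\[
\lambda_n:=N\Delta^{3d/2},
\]
and this quantity governs the answer.

\subsection{Previous literature}

For labelled data, contrast estimators were studied in \cite{AHPP} for elliptic systems and in \cite{AP} for kinetic ones. The latter paper builds on \cite{Glo,ST}. For $d=1$ and $N\Delta\to0$, it obtains from positions alone the rate $\sqrt N$ for the drift and the rate $\sqrt{Nn}$, with variance factor $9/4$, for the diffusion coefficient. More general hypoelliptic systems are treated in \cite{IBP}, whose limit theorems concern complete observations under the same condition. Local asymptotic normality is proved in \cite{DMH} for continuous observations and in \cite{HP} for discretely observed independent McKean--Vlasov particles. For one integrated diffusion, the optimal variance factor is $2$ \cite{GG}.

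Estimation from unlabelled frames was proposed by Chertkov et al.\ \cite{CKKVZ}. For two frames differing by Gaussian displacements of size $\epsilon$, Kunisky and Niles-Weed \cite{KNW} show that the optimal assignment makes $o(N)$ errors when $N\epsilon^d\to0$, and order $N$ errors when $N\epsilon^d$ is bounded below. Here $\epsilon\asymp\Delta$, which corresponds to the condition $N\Delta^d\to0$. Multi-frame matching has been studied with independent weights, where discontinuous recovery transitions appear \cite{ATSZ} (see also \cite{VY}), and for noisy copies of a high-dimensional cloud \cite{WYFM}. For a fixed number of targets, \cite{SHL} proves consistency of data association as $\Delta\to0$, and \cite{HSJ} shows that unknown association and false alarms reduce the Fisher information. Wei and Lu \cite{WL} estimate the potentials of first-order systems from repeated unlabelled experiments. We know of no published optimal rates for unlabelled kinetic systems as $N,n\to\infty$.

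\subsection{Our contribution}

Our first result is that labels are unnecessary when $\lambda_n(\log n)^{1+5d/2}\to0$. This range contains the regime $N\Delta\to0$ of \cite{AP}, and goes beyond $N\Delta^d\to0$. The drift is estimated as accurately as from continuous labelled paths, and the variance factor for $\sigma^2$ can be made as close to $2$ as desired.

Recovering most links would not be enough for this. Wrong links, or a rejection rule correlated with the noise, can create a bias much larger than $(Nn)^{-1/2}$. We construct a rule that with high probability makes no wrong link, and whose decisions coincide with decisions that do not depend on the future Brownian increments.

Our second result is that the exponent $3d/2$ is optimal among all procedures. Moreover, in the presence of false detections the minimax rate jumps. For $d\ge2$, the optimal error for $\sigma$ is of order
\[
(Nn)^{-1/2}\quad\text{if }\lambda_n(\log n)^{1+5d/2}\to0,\qquad\qquad N^{-1/2}\quad\text{if }\lambda_n\ge C .
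\]
Thus multiplying the number of particles by a power of $\log n$ can multiply the error by almost $\sqrt n$. The proof rests on the convergence of $\sum_k k^{-3d/2}$, which expresses that two integrated Brownian paths rarely meet again after they separate.

We borrow several ideas. Gating around an extrapolated position is classical in tracking \cite{Reid}. The second moment computation is the one used for directed polymers in weak disorder \cite{Bol} and for the detection of hidden paths \cite{ACHZ}. We apply it to the score, after removing the projection of the score on one-time statistics. Revealing the full state at the ends of blocks is a device from \cite{GG}.

Sections \ref{s:model} and \ref{s:main} contain the assumptions and results, and Section \ref{s:ex} gives examples. Section \ref{s:prep} states the tools and Section \ref{s:proofs} proves the theorems. The tools are proved in Appendix \ref{s:app}.

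\medskip\noindent\textbf{Notation.}
We put $\Delta=T/n$, $t_j=j\Delta$ and $Y^i_j=Y^i_{t_j}$. Limits are taken as $n\to\infty$ with $N=N_n\to\infty$. Constants $C,c>0$ do not depend on $n,N,i,j,\sigma$. We write $O_L(\epsilon)$ for a variable whose $L^k$ norm is at most $C_k\epsilon$ for every $k$. Relative entropy is denoted by $\KL$, and $\mathcal I(f):=4\int|\nabla\sqrt f|^2$.

\section{Model and assumptions}\label{s:model}

The coefficient $\sigma$ in \eqref{ips} belongs to a known interval $[\sigma_-,\sigma_+]\subset(0,\infty)$. We observe the point configurations
\begin{equation}\label{obs}
\cY_j:=\sum_{i=1}^N\delta_{Y^i_j}+\cC_j,\qquad j=0,\dots,n .
\end{equation}
The false detections $\cC_j$ are independent Poisson processes on $\R^d$ with constant intensity $\kappa N$, independent of the particles. The ratio $\kappa=\kappa_n\ge0$ is bounded and may be zero. The number $N$ is known. We denote by $\P_\sigma$ the joint law of the particles and the false detections. The next two assumptions hold throughout.

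\begin{assumption}\label{a1}
The $Z^i_0$ are i.i.d.\ and independent of the Brownian motions. Their density $f_0$ satisfies $\mathcal I(f_0)<\infty$ and $\sup_z(1+|z|)^kf_0(z)<\infty$ for all $k$.
\end{assumption}

\begin{assumption}\label{a2}
We have $b(z,\pi)=\int\beta(z,z')\pi(dz')$, where $\beta$ is smooth and its derivatives of every order $k\ge1$ are bounded.
\end{assumption}

Let $\bar Z^i$ solve the McKean--Vlasov equation, obtained from \eqref{ips} by replacing $\Pi^N_t$ with the law $\bar\Pi_t$ of $\bar Z^i_t$ and keeping the same $Z_0^i$ and $B^i$. Some results need more structure.

\begin{assumption}[Langevin form]\label{a3}
For $z=(y,x)$ and $z'=(y',x')$, we have $\beta(z,z')=\Gamma x+F(y)+K(y-y')$ with a matrix $\Gamma$.
\end{assumption}

\begin{assumption}[Drift parameter]\label{a4}
We have $b=g\mu$ with $\mu\in\R^p$ unknown. The $d\times p$ matrix $g(z,\pi)$ is known, and its $a$-th column satisfies \ref{a2} and \ref{a3} with coefficients $(\Gamma_a,F_a,K_a)$. The matrix
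\[
\Sigma:=\int_0^T\E\big[(g^\top g)(\bar Z^1_t,\bar\Pi_t)\big]dt
\]
is invertible. Unless $\kappa\equiv0$, each $K_a$ has compact support and integral zero.
\end{assumption}

Let $\cG_t$ be generated by the initial conditions, the Brownian motions up to time $t$, and \emph{all} the false detections. The $B^i$ are Brownian motions in this filtration. We write $\E_j=\E[\,\cdot\,|\cG_{t_j}]$.

\section{Estimators and main results}\label{s:main}

We call \emph{sparse regime} the condition
\begin{equation}\label{sparse}
\lambda_n(\log n)^{1+5d/2}\longrightarrow0 .
\end{equation}
Fix integers $m_0,k_0\ge2$, and set
\[
M:=(m_0+1)dk_0,\quad L:=\lceil\log n\rceil,\quad r:=4d\sigma_+\sqrt{\Delta^3\log n},\quad R:=4L^2r,\quad J:=\{L,\dots,n-M\}.
\]
For $j\in J$, a \emph{chain ending at $j$} is a sequence of points $y_l\in\cY_l$, $j-L\le l\le j$, such that $|y_l|\le n$ and all second differences satisfy $|y_{l+1}-2y_l+y_{l-1}|\le r$. We extend it linearly, by $y_{j+k}:=y_j+k(y_j-y_{j-1})$ for $1\le k\le M$. Write $B_l$ for the closed ball with centre $y_l$ and radius $R$. The chain is \emph{accepted} if it passes three tests.
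\begin{itemize}
\item[(T1)] For $j-L\le l\le j$, the only point of $\cY_l$ in $B_l$ is $y_l$.
\item[(T2)] Every chain $y'$ ending at $j$ with $(y'_{j-1},y'_j)\ne(y_{j-1},y_j)$ satisfies $|y_l-y'_l|>2R$ for $j<l\le j+M$.
\item[(T3)] For $j<l\le j+M$, the ball $B_l$ contains exactly one point of $\cY_l$.
\end{itemize}
An accepted chain, continued by the $M$ observed points found in (T3), is called a \emph{fragment} at $j$.

The fragments can be computed in time polynomial in $n$ and in the number of points near the ball $\{|y|\le n\}$. Indeed, the end pairs of chains are found by propagating pairs of points $L$ times. A chain satisfying (T1) is determined by its end pair, because two admissible predecessors lie within $2r\le R$ of each other.

\begin{theorem}[Tracking]\label{t:track}
Assume \eqref{sparse}. There are $\cG_{t_j}$-measurable variables $\chi^i_j\in\{0,1\}$ such that
\begin{itemize}
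\item[(i)] with probability tending to one, for every $j\in J$ the fragments at $j$ are exactly the sequences $(Y^i_l)_{j-L\le l\le j+M}$ with $\chi^i_j=1$;
\item[(ii)] $(Nn)^{-1}\sum_{i=1}^N\sum_{j\in J}\E[1-\chi^i_j]\to0$.
\end{itemize}
\end{theorem}

Put $\vartheta:=2-\sqrt3$ and $\mathcal K:=\{1,k_0,2k_0,\dots,dk_0\}$. For a fragment $y$ at $j$ and $k\in\mathcal K$, define
\begin{gather*}
U^k_j:=\Big(\frac{6\vartheta}{(1+\vartheta^{2m_0})(k\Delta)^3}\Big)^{1/2}\sum_{l=0}^{m_0-1}(-\vartheta)^l\big(y_{j+(l+2)k}-2y_{j+(l+1)k}+y_{j+lk}\big),\\
V_j:=\frac1d\sum_{k\in\mathcal K}\omega_k|U^k_j|^2,\qquad \omega_k:=\prod_{k'\in\mathcal K\setminus\{k\}}\frac{k'}{k'-k}.
\end{gather*}
The filter nearly decorrelates the second differences, and the Richardson weights $\omega_k$ remove the bias due to the drift. Let $\hat\sigma^2$ be the average of $V_j$ over all fragments at all $j\in J$. It uses no knowledge of $b$, $f_0$ or $\kappa$.

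For the drift, let $\dot y^+_j$ and $\ddot y_j$ be the first two derivatives at $t_j$ of the polynomial interpolating $(t_l,y_l)_{j\le l\le j+d+1}$. Let $\dot y^-_j:=(y_j-y_{j-1})/\Delta$. Under \ref{a4}, let $H^\pm_j$ be the matrix with columns
\[
\Gamma_a\dot y^\pm_j+F_a(y_j)+\frac1N\int K_a(y_j-y')\,\cY_j(dy').
\]
Summing over all fragments, set
\[
\hat\mu:=\Big(\sum (H^-_j)^\top H^+_j\Big)^{-1}\sum (H^-_j)^\top\ddot y_j .
\]
Both estimators are set to zero when they are undefined.

\begin{theorem}[Asymptotic normality without labels]\label{t:clt}
Assume \eqref{sparse}. Then $\sqrt{Nn}(\hat\sigma^2-\sigma^2)$ is tight uniformly in $\sigma$ and converges in law to $\mathcal N(0,v\sigma^4/d)$. The constant $v$ depends only on $d,m_0,k_0$, and for every $\eta>0$ one can choose $m_0,k_0$ such that $v\le2+\eta$. Under \ref{a4},
\[
\big(\sqrt N(\hat\mu-\mu),\ \sqrt{Nn}(\hat\sigma^2-\sigma^2)\big)\xrightarrow{d}\mathcal N(0,\sigma^2\Sigma^{-1})\otimes\mathcal N(0,v\sigma^4/d).
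\]
\end{theorem}

\begin{remark}
By Girsanov's theorem, $\Sigma/\sigma^2$ is the limiting Fisher information per particle for continuous labelled paths. Hence $\hat\mu$ is efficient. The factor $2$ is the bound for labelled positions. For instance, if $b=0$ and the initial states are revealed, the labelled positions form a Gaussian scale model of dimension $Ndn$.
\end{remark}

We turn to lower bounds. Fix $\sigma_0\in(\sigma_-,\sigma_+)$. We call $\varepsilon_n\to0$ a \emph{lower rate} if, for some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\sigma}\ \max_{\sigma\in\{\sigma_0,\,\sigma_0+2c\varepsilon_n\}}\P_\sigma\big(|\tilde\sigma-\sigma|\ge c\varepsilon_n\big)>0 .
\]
The infimum is over all functions of the data \eqref{obs}, and these may use any feature of the model other than $\sigma$. Put
\[
a_n:=n^{d+1}\ \text{ if }d\ge2,\qquad a_n:=n^2\log n\ \text{ if }d=1 .
\]

\begin{theorem}[Lower bounds]\label{t:low}
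The following statements hold.
\begin{itemize}
\item[(i)] The sequence $(Nn)^{-1/2}$ is always a lower rate.
\item[(ii)] If $\lambda_n\to\infty$, there is a lower rate with $\varepsilon_n\sqrt{Nn}\to\infty$. This includes the case $\kappa=0$.
\item[(iii)] There is a constant $C_0$ such that, if $\kappa\lambda_n\ge C_0$, then $(N+a_n/\kappa^2)^{-1/2}$ is a lower rate.
\end{itemize}
\end{theorem}

The upper and lower bounds combine into our main result.

\begin{theorem}[Phase transition]\label{t:main}
Assume \ref{a3}, let $d\ge2$, and let $\kappa>0$ be fixed. Suppose that $\sigma$ is the only unknown.
\begin{itemize}
\item[(i)] Under \eqref{sparse}, the minimax rate is $(Nn)^{-1/2}$.
\item[(ii)] If $\lambda_n\ge C_0/\kappa$, the minimax rate is $N^{-1/2}$. It is attained by an estimator that uses a single frame.
\end{itemize}
For $d=1$, (i) holds, and (ii) holds when $N\ge n^2\log n$.
\end{theorem}

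The rate also jumps in dimension one. At $\lambda_n\asymp1$ with $\lambda_n\ge C_0/\kappa$, Theorem \ref{t:low}(iii) gives the lower rate $n^{-1}(\log n)^{-1/2}$, whereas $(Nn)^{-1/2}\asymp n^{-5/4}$.

The term $N$ in Theorem \ref{t:low}(iii) comes from the dependence of the spatial density on $\sigma$. It disappears at equilibrium. Fix a temperature $\tau>0$ and potentials $\mathsf V,\mathsf W$, and consider
\begin{equation}\label{eq}
\beta(z,z')=-\gamma x-\nabla\mathsf V(y)-\nabla\mathsf W(y-y'),\quad \gamma=\frac{\sigma^2}{2\tau},\quad
f_0\propto e^{-(|x|^2/2+\mathsf V+\mathsf W*\rho_0)/\tau},
\end{equation}
where $\rho_0$ is the position marginal of $f_0$. The density $f_0$ is stationary for the McKean--Vlasov equation, for every $\sigma$.

\begin{theorem}[Equilibrium]\label{t:eq}
For the family \eqref{eq} there is a constant $C_0$ such that, if $\kappa\lambda_n\ge C_0$, then $\kappa a_n^{-1/2}$ is a lower rate for $\sigma$, and hence for the friction $\gamma$, however large $N$ is.
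\end{theorem}

\begin{remark}
The results have the following limitations. A power of $\log n$ separates the two regimes. For $d=1$ we do not determine the exact rate when $n^{3/2}\lesssim N\ll n^2\log n$. The diffusion coefficient is constant, unlike in \cite{AP}, and positions are measured exactly and never missed. Finally, for $\kappa=0$ we locate the threshold but do not prove a jump. We do not expect one in general, because the outskirts of the cloud then remain sparse. For $d\ge2$ and $\lambda_n\to\infty$, however, Theorem \ref{t:low}(iii) gives the lower rate $N^{-1/2}$ already for the vanishing ratio $\kappa=\max(C_0/\lambda_n,\sqrt{a_n/N})$.
\end{remark}

\section{Motivating model examples}\label{s:ex}

\subsection{Interacting underdamped Langevin dynamics}
Take $\beta=-\gamma x-\nabla\mathsf V(y)-\nabla\mathsf W(y-y')$, with smooth potentials whose derivatives of order at least two are bounded. Then \ref{a2} and \ref{a3} hold. This covers the kinetic mean-field Ornstein--Uhlenbeck process and the inertial Kuramoto model. Assumption \ref{a4} allows an unknown friction and unknown linear coefficients in both potentials. Its condition on the $K_a$ holds for gradients of compactly supported potentials, and is void without false detections.

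\subsection{Trapped particles in three dimensions}
Let $d=3$, $\mathsf V(y)=|y|^2/2$, $\mathsf W=0$ and $f_0=\mathcal N(0,\tau I)$. Fix $\kappa>0$ and let $N\asymp n^\alpha$. For $\alpha<9/2$, Theorem \ref{t:clt} gives errors of order $n^{-(\alpha+1)/2}$ for $\sigma$ and $n^{-\alpha/2}$ for $\gamma$. As $\alpha\uparrow9/2$, these exponents approach $11/4$ and $9/4$. For every $\alpha>9/2$, Theorem \ref{t:eq} shows that neither minimax exponent can exceed $2$ when both parameters are unknown. Thus the rate for the drift also jumps.

\section{Preparation for the proofs}\label{s:prep}

We compare \eqref{ips} with independent particles. Fix $\sigma_0$, and put $\bar b(t,z):=b(z,\bar\Pi_t)$, computed at $\sigma_0$. For $s\in[\sigma_-,\sigma_+]$, consider
\begin{equation}\label{aux}
dY_t=X_t\,dt,\qquad dX_t=\big(\bar b(t,Z_t)-\iota(s^2-\sigma_0^2)X_t\big)dt+s\,dB_t,\qquad Z_0\sim f_0 .
\end{equation}
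Here $\iota=1/(2\tau)$ for the family \eqref{eq}, and $\iota=0$ otherwise. Let $\Q_s$ be the law of $N$ independent copies of \eqref{aux}, together with the false detections. The constants below are uniform in $s$ and $\sigma_0$.

\begin{lemma}\label{l:chaos}
We have $\sup_t|Z^i_t|=O_L(1)$ and $\E\sup_t|Z^i_t-\bar Z^i_t|^2\le C/N$. Moreover,
\[
\KL(\P_{\sigma_0}|\Q_{\sigma_0})\le C,\qquad \KL(\Q_s|\P_s)\le C(1+N|s-\sigma_0|^2).
\]
For the family \eqref{eq}, $\KL(\Q_s|\P_s)\le C$.
\end{lemma}

We use these bounds through the elementary inequality
\begin{equation}\label{ent}
P(E)\log\big(1/Q(E)\big)\le\KL(P|Q)+\log2 .
\end{equation}
For $A\subset\{0,\dots,n\}$, let $p_A$ be the density of $Y_A:=(Y_j)_{j\in A}$ in \eqref{aux}.

\begin{lemma}\label{l:dens}
(i) The variable $Z_t$ in \eqref{aux} has a density $f_t$, with position marginal $\rho_t$, and $\|f_t\|_\infty+\|\rho_t\|_\infty+\mathcal I(f_t)\le C$. This remains true if the noise is switched off after a fixed time.

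(ii) There is $C_1$ such that, for $A=\{j_1<\dots<j_k\}$ with $k\ge2$,
\[
\|p_A\|_\infty\le C_1(t_{j_2}-t_{j_1})^{-d}\prod_{l=3}^kC_1(t_{j_l}-t_{j_{l-1}})^{-3d/2}.
\]
\end{lemma}

Fix $m\ge1$. Start \eqref{aux} from $z$ at time $t$, and let $(y^0,x^0)$ solve $\dot y^0=x^0$, $\dot x^0=\bar b(\cdot,y^0,x^0)$ from the same point. Define $\Theta\in(\R^d)^{m+1}$ by
\[
\Theta_l:=h^{-3/2}(Y-y^0)_{t+lh}\quad(1\le l\le m),\qquad \Theta_{m+1}:=h^{-1/2}(X-x^0)_{t+mh}.
\]
When the drift vanishes, $\Theta$ has a centred Gaussian density $q^s$ that does not depend on $h$.

\begin{lemma}\label{l:loc}
There is $h_0>0$ such that, for $h\le h_0$, the vector $\Theta$ has a density $q^s_{t,h}(z,\cdot)$ that is $C^1$ in $s$ and has the following properties.
\begin{itemize}
\item[(i)] This density and its marginals are bounded by $C$.
\item[(ii)] The score $\partial_s\log q^s_{t,h}(z,\Theta)$ is centred, with $L^2$ norm at most $C(1+|z|)$.
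\item[(iii)] Let $\iota=0$. Then $\Theta=O_L(1)$, and as $h\to0$, uniformly in $s,t,z$,
\[
\|q^s_{t,h}(z,\cdot)-q^s\|_\infty+\|\partial_s\log q^s_{t,h}(z,\Theta)-\partial_s\log q^s(\Theta)\|_{L^2}\to0 .
\]
\end{itemize}
\end{lemma}

\begin{proposition}\label{p:score}
For large $n$, the law of $(Y_0,\dots,Y_n)$ in \eqref{aux} is $C^1$ in $s$ for the total variation norm. Its score has a decomposition $\ell=\ell_0+\ell_1$ into centred functions of $(Y_0,\dots,Y_n)$ such that, for all $j$ and $A$,
\[
\|\ell_0\|_{L^2}\le C,\qquad \E[\ell_1|Y_j]=0,\qquad \|\E[\ell_1|Y_A]\|_{L^2}^2\le C|A| .
\]
For the family \eqref{eq}, $\ell_0=0$.
\end{proposition}

The next two results describe how a score is hidden, first by false detections and then by the other particles. We write $\ell^i$ for the score evaluated on particle $i$.

\begin{lemma}\label{l:clutter}
Let $\kappa>0$ and $w\in L^1((\R^d)^{n+1})$. Suppose that all marginals of $|w|$ are square integrable, and denote the marginals of $w$ by $w_A$, with $w_\emptyset=\int w$. For every measurable $\Psi$ with $|\Psi|\le1$,
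\[
\Big|\int w(y)\,\E\Psi(\cC_0+\delta_{y_0},\dots,\cC_n+\delta_{y_n})\,dy\Big|^2\le\sum_{A\subset\{0,\dots,n\}}(\kappa N)^{-|A|}\|w_A\|_2^2 .
\]
\end{lemma}

\begin{proposition}\label{p:swap}
Let $\iota=0$ and $\lambda_n\to\infty$. Then
\[
I_n:=\sup_{|s-\sigma_0|\le N^{-1/2}}\Big\|\E_{\Q_s}\Big[\sum_i\ell^i\,\Big|\,\cY_0,\dots,\cY_n\Big]\Big\|^2_{L^2(\Q_s)}=o(Nn).
\]
\end{proposition}

The last two tools concern the interacting system. A superscript $i$ means that a statistic of Section \ref{s:main} is evaluated on the true trajectory of particle $i$. We put $b^i_t:=b(Z^i_t,\Pi^N_t)$.

\begin{lemma}\label{l:bias}
We have
\[
\E_jV^i_j=\sigma^2+O_L(\Delta^{d+1}),\qquad \E_j\ddot y^i_j=b^i_{t_j}+O_L(\Delta^d),\qquad \E_j\dot y^{i,+}_j=X^i_{t_j}+O_L(\Delta^{d+1}).
\]
\end{lemma}

\begin{proposition}\label{p:one}
Assume \ref{a3}, and let $\beta,f_0,\kappa$ be known. For large $n$, some estimator based on one frame satisfies $\sup_\sigma\E_\sigma|\tilde\sigma-\sigma|^2\le C/N$.
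\end{proposition}

\section{Proof of main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:track}}

Take $\sigma_0=\sigma$. By Lemma \ref{l:chaos} and \eqref{ent}, events whose $\Q_\sigma$-probability tends to zero also have vanishing $\P_\sigma$-probability. We may therefore compute probabilities for independent particles.

\emph{Step 1: a good event.} Let $\Omega_n$ be the event on which
\begin{itemize}
\item[(a)] no frame has a multiple point, all $|Y^i_j|\le n$, and all second differences of all particles have norm at most $r$;
\item[(b)] every chain contains two points belonging to the same particle.
\end{itemize}
Since $N=o(n^{3d/2})$, the moment bounds give $\max_i\sup_t|Z^i_t|\le n^{1/4}$ with probability tending to one. The drift then contributes at most $C\Delta^2n^{1/4}=o(r)$ to a second difference. The noise contributes a $\mathcal N(0,\frac23\sigma^2\Delta^3I)$ vector, whose norm exceeds $r/2$ with probability at most $2dn^{-3d}$. A union bound shows that (a) has probability tending to one.

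A chain violating (b) consists of false detections and of points of distinct, hence independent, particles. By Lemma \ref{l:dens}(i), the expected number of such chains ending at $j$ is at most
\[
\int\prod_{l=j-L}^j\big(N\rho_{t_l}(y_l)+\kappa N\big)\,dy\le(CNn^d)^2(CNr^d)^{L-1},
\]
where the integral is over sequences satisfying the chain constraints. Since $Nr^d\to0$ and $L\ge\log n$, this decays faster than any power of $n$. Summing over $j$ gives $\Q_\sigma(\Omega_n)\to1$.

\emph{Step 2: every chain follows a particle.} Work on $\Omega_n$, with $n$ so large that $M\le L$. Suppose that a chain $y$ ending at $j$ meets particle $i$ at two times $l_1\ne l_2$. Put $e_l:=y_l-Y^i_l$ for $j-L\le l\le j+M$, using the linear extension. The second differences of $e$ are bounded by $2r$. For $l\ne l_1,l_2$, the ratio $e_l/((l-l_1)(l-l_2))$ is a second divided difference of $e$. It is therefore a convex combination of halves of second differences, and
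\begin{equation}\label{shadow}
|y_l-Y^i_l|\le r\,|l-l_1|\,|l-l_2|\le R,\qquad j-L\le l\le j+M .
\end{equation}
By (b), every chain satisfies \eqref{shadow} for some $i$. By (a), every particle defines a chain, which satisfies \eqref{shadow} for that particle.

\emph{Step 3: proof of (i).} Let $\chi^i_j=1$ if $(Y^i_l)_{j-L\le l\le j}$ is a chain satisfying (T1) and (T2), and its balls $B_l$, $j<l\le j+M$, contain no point of $\cC_l$. Let $\chi^i_j=0$ otherwise. This variable is $\cG_{t_j}$-measurable.

On $\Omega_n$, a chain satisfying (T1) is the chain of some particle $i$, by \eqref{shadow}. Again by \eqref{shadow}, $Y^i_l\in B_l$ for $j<l\le j+M$. Every other particle stays within $R$ of the extension of its own chain, so (T2) keeps it out of these balls. Thus, given (T1) and (T2), test (T3) is equivalent to the absence of false detections in the balls, and the points it finds belong to particle $i$.

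\emph{Step 4: proof of (ii).} On $\Omega_n$, suppose that for $j-L\le l\le j+M$ no other point of $\cY_l$ lies within $4R$ of $Y^i_l$. We claim that $\chi^i_j=1$. Only (T2) needs comment. Let $y$ be the chain of $i$, and let $y'$ be a different chain. If $y'$ followed $i$ in the sense of \eqref{shadow}, it would equal $y$. Hence it follows some $k\ne i$, and $|y_l-y'_l|\ge|Y^i_l-Y^k_l|-2R>2R$.

By Lemma \ref{l:dens}(i), this isolation property fails with $\Q_\sigma$-probability at most
\[
CLNR^d\le C\lambda_n(\log n)^{1+5d/2}\to0 .
\]
The bounded variable $(Nn)^{-1}\sum_{i,j}(1-\chi^i_j)$ thus tends to zero in probability under $\Q_\sigma$, hence under $\P_\sigma$, and hence in mean. All the estimates are uniform in $\sigma$. \qed

\subsection{Proof of Theorem \ref{t:clt}}

By Theorem \ref{t:track}, sums over fragments may be replaced by sums over $(i,j)$ with weights $\chi^i_j$. Moreover $\sum\chi^i_j/(Nn)\to1$ in probability.

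We shall use the following variance bound. Given $\cG_{t_j}$, regard the paths on $[t_j,t_{j+M}]$ as functions of the Brownian increments on that interval. Call a random vector $c$-Lipschitz if it is so from the Cameron--Martin norm to the Euclidean norm. The drift of \eqref{ips} is Lipschitz on $\R^{2dN}$, uniformly in $N$. By Gronwall's lemma, $(Z^i_t)_i$ and $(b^i_t)_i$ are then $C\Delta^{1/2}$-Lipschitz. If the $F_j$ are $\cG_{t_{j+M}}$-measurable, the variables $F_j-\E_jF_j$ are orthogonal at lags $M$ and beyond. The Gaussian Poincar\'e inequality therefore gives
\begin{equation}\label{poinc}
\E\Big|\sum_j(F_j-\E_jF_j)\Big|^2\le2M\sum_j\E|F_j-\E_jF_j|^2\le2M\sum_j\E\|DF_j\|^2,
\end{equation}
where $D$ is the derivative with respect to the increments on $[t_j,t_{j+M}]$.

\emph{Step 1: the diffusion coefficient.} There are bounded functions $\phi_k$, supported in $[0,M]$, such that
\[
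U^{i,k}_j=\Delta^{-1/2}\int\phi_k\Big(\frac{t-t_j}\Delta\Big)dX^i_t=\sigma G^{i,k}_j+P^{i,k}_j .
\]
Here $G$ is the integral against $dB^i_t$, and $P=O_L(\Delta^{1/2})$ is the integral against $b^i_t\,dt$.

The unit-step second differences of a scalar integrated Brownian motion have variance $2/3$, lag-one covariance $1/6$, and no other correlations. Since $1+\vartheta^2=4\vartheta$, they have the law of $(6\vartheta)^{-1/2}(\xi_l+\vartheta\xi_{l+1})$ with i.i.d.\ standard normal $\xi_l$. Moreover,
\begin{equation}\label{white}
\sum_{l=0}^{m_0-1}(-\vartheta)^l(\xi_l+\vartheta\xi_{l+1})=\xi_0-(-\vartheta)^{m_0}\xi_{m_0}.
\end{equation}
Thus each $G^{i,k}_j$ is standard normal. Using $\sum\omega_k=1$, write
\[
V^i_j-\sigma^2=\sigma^2\zeta^i_j+\varrho^i_j,\qquad \zeta^i_j:=\sum_k\omega_k\big(|G^{i,k}_j|^2/d-1\big).
\]
The remainder $\varrho^i_j$ is a linear combination of the terms $2\sigma G\cdot P+|P|^2$, and $\E_j\varrho^i_j=O_L(\Delta^{d+1})$ by Lemma \ref{l:bias}. The vectors $\mathbf G^k=(G^{i,k}_j)_i$ and $\mathbf P^k=(P^{i,k}_j)_i$ are respectively $1$-Lipschitz and $C\Delta$-Lipschitz. Hence
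\[
\Big\|D\sum_i\chi^i_j\varrho^i_j\Big\|\le C\sum_k\big(|\mathbf P^k|+\Delta|\mathbf G^k|\big),
\]
and the right side has second moment at most $CN\Delta$. By \eqref{poinc} and $N\Delta^{2d}\to0$,
\[
\Big\|\sum_{i,j}\chi^i_j\varrho^i_j\Big\|_{L^2}\le CN\Delta^{d}+C\sqrt N=o(\sqrt{Nn}).
\]
Given $\cG_{t_j}$, the $\zeta^i_j$ are centred and independent in $i$. The first inequality in \eqref{poinc} and Theorem \ref{t:track}(ii) give $\E|\sum(1-\chi^i_j)\zeta^i_j|^2=o(Nn)$. Therefore, uniformly in $\sigma$,
\begin{equation}\label{lin1}
\sqrt{Nn}(\hat\sigma^2-\sigma^2)=\frac{\sigma^2}{\sqrt{Nn}}\sum_{i,j}\zeta^i_j+o_\P(1).
\end{equation}
This proves uniform tightness.

The sequence $(\zeta^1_j)_j$ is stationary and $M$-dependent. Define $v/d$ to be its long-run variance. By \eqref{white}, the long-run variance of $|G^{1,1}_j|^2/d$ is at most $(2+4\vartheta^{2m_0})/d$. For $k>1$ it is at most $4M/d$. Also $\omega_1=1+O(1/k_0)$, and $\omega_k=O(1/k_0)$ for $k>1$. The triangle inequality gives
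\[
\sqrt v\le(1+C_d/k_0)\sqrt{2+4\vartheta^{2m_0}}+C_d\sqrt{m_0/k_0}.
\]
We obtain $v\le2+\eta$ by taking first $m_0$ and then $k_0$ large.

\emph{Step 2: the drift.} Put $g^i_t:=g(Z^i_t,\Pi^N_t)$, and let $e^i_j$ be the contribution of $\cC_j$ to $H^{i,\pm}_j$. By \ref{a4}, given the particles, the arrays $(e^i_j)_i$ are centred and independent in $j$, and $e^i_j=O_L(N^{-1/2})$. Hence $H^{i,\pm}_j=g^i_{t_j}+O_L(\Delta^{1/2}+N^{-1/2})$. The matrices $W^i_j:=\chi^i_jH^{i,-}_j$ are $\cG_{t_j}$-measurable. Theorem \ref{t:track}(ii) and Lemma \ref{l:chaos} give
\begin{equation}\label{W}
\frac1{Nn}\sum_{i,j}\E|W^i_j-g^i_{t_j}|^2\to0,\qquad \frac\Delta N\sum_{i,j}(W^i_j)^\top H^{i,+}_j\xrightarrow{\P}\Sigma .
\end{equation}

Write $\ddot y_j=\Delta^{-2}\sum_{l=0}^{d+1}c_ly_{j+l}$, so that $\sum c_l=\sum lc_l=0$ and $\sum l^2c_l=2$. Then $\Delta\ddot y^i_j=\int w_j\,dX^i$, where
\[
w_j(t):=w(t/\Delta-j),\qquad w(u):=\sum_lc_l(l-u)_+ .
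\]
The function $w$ is continuous, linear between integers, supported in $[0,d+1]$, and of integral one. Its periodization is therefore constant, so $\sum_{j\in\mathbb Z}w_j\equiv1$. With $\Gamma=\sum_a\mu_a\Gamma_a$, we have
\begin{gather*}
\Delta(\ddot y^i_j-H^{i,+}_j\mu)=\sigma\int w_j\,dB^i+\tilde\varrho^i_j-\Delta e^i_j\mu,\\
\tilde\varrho^i_j:=\int w_j(t)(b^i_t-b^i_{t_j})\,dt-\Delta\Gamma(\dot y^{i,+}_j-X^i_{t_j}).
\end{gather*}
We multiply by $(W^i_j)^\top$, sum over $i,j$, and treat the three terms in turn.

By Lemma \ref{l:bias}, $\E_j\tilde\varrho^i_j=O_L(\Delta^{d+1})$. The vector $(\tilde\varrho^i_j)_i$ is $C\Delta^{3/2}$-Lipschitz, because $\dot y^{i,+}_j$ is an integral of $X^i$ against a weight of bounded total mass. By \eqref{poinc}, the sum containing $\tilde\varrho$ has $L^2$ norm at most $CN\Delta^d+C\Delta\sqrt N=o(\sqrt N)$.

Next, $\Delta\sum(g^i_{t_j})^\top e^i_j$ has $L^2$ norm $O(\sqrt{N\Delta})$, by conditional independence in $j$. Replacing $g^i_{t_j}$ with $W^i_j$ costs $o(\sqrt N)$ in $L^1$, by \eqref{W} and the Cauchy--Schwarz inequality.

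The remaining sum is $\sigma\sum_i\int(\sum_jw_jW^i_j)^\top dB^i$, and its integrands are adapted. We have $\sum_{j\in J}w_j=1$ outside a set of length $O(L\Delta)$. It\^o's isometry, \eqref{W} and Lemma \ref{l:chaos} therefore allow us to replace the integrands first by $g^i_t$ and then by $\bar g^i_t:=g(\bar Z^i_t,\bar\Pi_t)$. Thus
\begin{equation}\label{lin2}
\sqrt N(\hat\mu-\mu)=\sigma\Sigma^{-1}\frac1{\sqrt N}\sum_i\int_0^T(\bar g^i_t)^\top dB^i_t+o_\P(1).
\end{equation}

\emph{Step 3: the limit.} The pairs $\big(\int(\bar g^i)^\top dB^i,\ n^{-1/2}\sum_j\zeta^i_j\big)$ are i.i.d.\ in $i$, with bounded fourth moments. Each $\zeta^i_j$ is a centred, even function of the increments of $B^i$ on $[t_j,t_{j+M}]$. Consequently
\[
\E\Big[\zeta^i_j\int_0^T(\bar g^i_t)^\top dB^i_t\Big]=\E\Big[\zeta^i_j\int_{t_j}^{t_{j+M}}(\bar g^i_t-\bar g^i_{t_j})^\top dB^i_t\Big]=O(\Delta),
\]
so the covariance of the two components is $O(n^{-1/2})$. Lyapunov's central limit theorem, applied to \eqref{lin1} and, under \ref{a4}, jointly to \eqref{lin2}, finishes the proof. \qed

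\subsection{Proof of Theorems \ref{t:low} and \ref{t:eq}}

\emph{Step 1: reduction to a bound on the score.} Let $\Phi$ be a function of the data with values in $[0,1]$. By Proposition \ref{p:score},
\begin{equation}\label{der}
\partial_s\E_{\Q_s}\Phi=\E_{\Q_s}\Big[\Phi\sum_i\ell^i\Big].
\end{equation}
Suppose that, for $s\in[\sigma_0,\sigma_0+\varepsilon_n]$ and all $\Phi$, this is at most $C/\varepsilon_n$ in absolute value, and that $\KL(\Q_s|\P_s)\le C$. Then $\varepsilon_n$ is a lower rate.

To see this, put $\sigma_1=\sigma_0+2c\varepsilon_n$. For small $c$, the laws of the data under $\Q_{\sigma_0}$ and $\Q_{\sigma_1}$ are within $1/2$ in total variation. For any $\tilde\sigma$, the event $\{|\tilde\sigma-s|\ge c\varepsilon_n\}$ therefore has $\Q_s$-probability at least $1/4$ for one $s\in\{\sigma_0,\sigma_1\}$. By \eqref{ent}, its $\P_s$-probability is at least $e^{-4(C+\log2)}$.

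By Lemma \ref{l:chaos}, the entropy condition holds if $\varepsilon_n\le N^{-1/2}$. It always holds for the family \eqref{eq}.

\emph{Step 2: parts (i) and (ii).} Since $\|\ell\|^2_{L^2}\le Cn$, the quantity \eqref{der} is bounded by $C\sqrt{Nn}$, which proves (i). For $|s-\sigma_0|\le N^{-1/2}$ it is also bounded by $I_n^{1/2}$. Hence $(N+I_n)^{-1/2}$ is a lower rate, and Proposition \ref{p:swap} gives (ii).

\emph{Step 3: part (iii) and Theorem \ref{t:eq}.} The $\ell^i_0$ are independent and centred, and $\Phi$ is symmetric in the particles. Thus
\[
|\partial_s\E_{\Q_s}\Phi|\le\sqrt N\|\ell_0\|_{L^2}+N\big|\E_{\Q_s}[\Phi\,\ell^1_1]\big| .
\]
In the last term, condition on particles $2,\dots,N$, and apply Lemma \ref{l:clutter} with $w:=\ell_1\,p_{\{0,\dots,n\}}$. Its hypothesis holds because $\ell_1\in L^2$ and all the $p_A$ are bounded. We have $w_A=\E[\ell_1|Y_A]\,p_A$. By Proposition \ref{p:score}, $w_A=0$ if $|A|\le1$, and otherwise
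\[
\|w_A\|_2^2\le\|p_A\|_\infty\,\|\E[\ell_1|Y_A]\|^2_{L^2}\le C|A|\,\|p_A\|_\infty .
\]
Describe $A$ by its size $k$, its first element and its successive gaps. Lemma \ref{l:dens}(ii) gives
\[
\sum_A\frac{\|w_A\|_2^2}{(\kappa N)^{|A|}}\le\frac{Cn}{(\kappa N)^2}\sum_{l=1}^n(l\Delta)^{-d}\ \sum_{k\ge2}k\Big(\frac{C_1}{\kappa\lambda_n}\sum_{l\ge1}l^{-3d/2}\Big)^{k-2}.
\]
Take $C_0:=2C_1\sum_{l\ge1}l^{-3d/2}$, which is finite for every $d\ge1$. If $\kappa\lambda_n\ge C_0$, the right side is at most $Ca_n/(\kappa N)^2$. Therefore
\[
|\partial_s\E_{\Q_s}\Phi|\le\sqrt N\|\ell_0\|_{L^2}+C\sqrt{a_n}/\kappa .
\]
Part (iii) follows from $\|\ell_0\|_{L^2}\le C$, and Theorem \ref{t:eq} follows from $\ell_0=0$. \qed

\subsection{Proof of Theorem \ref{t:main}}

Part (i) follows from Theorems \ref{t:clt} and \ref{t:low}(i). In part (ii), if $d\ge2$, then $a_n=n^{d+1}\le n^{3d/2}\le CN$. If $d=1$, then $a_n\le N$ by assumption. In both cases Theorem \ref{t:low}(iii) gives the lower rate $N^{-1/2}$, and Proposition \ref{p:one} attains it. \qed

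\appendix
\section{Proof of technical results}\label{s:app}

\subsection{Proof of Lemma \ref{l:chaos}}

The moment bound follows from Gronwall's lemma. For i.i.d.\ variables $\xi_k$ with law $\pi$ and bounded second moment,
\begin{equation}\label{lln}
\E\Big|\frac1N\sum_k\beta(\xi_1,\xi_k)-b(\xi_1,\pi)\Big|^2\le\frac CN .
\end{equation}
This and Gronwall's lemma give the coupling estimate, as in \cite{Szn}.

By Girsanov's theorem, each relative entropy equals the expected integrated squared difference of the two drifts, summed over the particles and divided by twice the squared diffusion coefficient. Under $\P_{\sigma_0}$, each difference has second moment $O(1/N)$, by \eqref{lln} and the coupling. Under $\Q_s$ with $\iota=0$, we use \eqref{lln} and the fact that the solutions of \eqref{aux} for $s$ and $\sigma_0$ are $O(|s-\sigma_0|)$ apart in $L^2$. For the family \eqref{eq}, equation \eqref{aux} is the McKean--Vlasov equation at $s$, so \eqref{lln} suffices. \qed

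\subsection{Proof of Lemma \ref{l:loc}}

For $u\in[0,m]$, put $\tilde Z_u:=\big(h^{-3/2}(Y-y^0)_{t+hu},\,h^{-1/2}(X-x^0)_{t+hu}\big)$. Then
\[
d\tilde Y=\tilde X\,du,\qquad d\tilde X=\tilde b_s(u,\tilde Z)\,du+s\,d\tilde B,\qquad\tilde Z_0=0,
\]
with a Brownian motion $\tilde B$. At $\tilde z=0$, both $\tilde b_s$ and $\partial_s\tilde b_s$ are $O(\iota h^{1/2}(1+|z|))$. All their derivatives in $\tilde z$ are $O(h)$.

Write $\Theta=s\Theta^0+\mathcal R$, where $\Theta^0$ is the nondegenerate Gaussian vector obtained for $\tilde b=0$ and $s=1$. Let $D$ be the Malliavin derivative. Gronwall's lemma, applied to the differentiated equations, gives
\[
\|D^k\mathcal R\|\le C_kh\ \text{ a.s.\ for }k\ge1,\qquad \|\mathcal R\|_{L^p}+\|\partial_s\mathcal R\|_{\mathbb D^{k,p}}\le C_{k,p}\,h^{1/2}(1+\iota|z|).
\]
For small $h$, the Malliavin matrix $\Lambda$ of $\Theta$ is thus bounded below by a positive constant.

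We use two facts from \cite[Sections 1.5 and 2.1]{Nua}. The divergence $\delta$ is continuous from $\mathbb D^{k+1,p}$ to $\mathbb D^{k,p}$ for $1<p<\infty$. For smooth $G$ and $\varphi$,
\[
\E[\partial_a\varphi(\Theta)\,G]=\E\big[\varphi(\Theta)\,\delta\big(G(\Lambda^{-1}D\Theta)_a\big)\big].
\]
Iterating this formula gives $|\E e^{i\xi\cdot\Theta}|\le C_k(1+|\xi|)^{-k}$ for every $k$. The derivative in $s$ of the characteristic function satisfies the same bound, with a constant depending on $z$. Fourier inversion yields the density, its $C^1$ dependence on $s$, and (i). If $\iota=0$, dominated convergence also gives the uniform convergence in (iii).

Finally, $\partial_s\E\varphi(\Theta)=\E[\varphi(\Theta)H]$ with $H:=\delta(\partial_s\Theta\cdot\Lambda^{-1}D\Theta)$. The score is therefore $\E[H|\Theta]$, and $\E H=0$. For $\mathcal R=0$, the weight $H$ equals $(\partial_s\log q^s)(s\Theta^0)$. In general it differs from this by $O(h^{1/2}(1+\iota|z|))$ in $L^2$. Since $\partial_s\log q^s$ is a quadratic polynomial, (ii) and the rest of (iii) follow. \qed

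\subsection{Proof of Lemma \ref{l:dens}}

(i) Fix a continuous noise path. The map $Z_0\mapsto Z_t$ is a diffeomorphism $\Phi$. The first two derivatives of $\Phi$ and of $\Psi=\Phi^{-1}$ are bounded independently of the path. The density $f=(f_0\circ\Psi)|\det\nabla\Psi|$ therefore satisfies
\[
f(z)\le C(1+|z-\Phi(0)|)^{-d-1},\qquad \mathcal I(f)\le C(1+\mathcal I(f_0)).
\]
It remains to average over the path and use the convexity of $\mathcal I$.

(ii) For $t<t'$, the conditional density of $Y_{t'}$ given the past up to $t$ is at most $C(t'-t)^{-3d/2}$. For $t'-t\le h_0$, this is Lemma \ref{l:loc}(i) with $m=1$. For larger gaps, condition first at time $t'-h_0$.

It remains to treat $k=2$. Fix the noise after $t$, and let $h=t'-t$. Uniformly in $Z_t=(y,x)$, we have $\nabla_xY_{t'}=h(I+O(h))$. For small $h$, the map $(y,x)\mapsto(y,Y_{t'})$ is thus injective, with Jacobian at least $ch^d$. Hence $(Y_t,Y_{t'})$ has density at most $C\|f_t\|_\infty h^{-d}$. For $h$ bounded below, use $\|\rho_t\|_\infty\le C$ and the conditional bound. \qed

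\subsection{Proof of Proposition \ref{p:score}}

Take $k+1$ grid times starting at $0$, with gaps at most $h_0$. By Lemma \ref{l:loc} with $m=1$, the joint density $p^s$ of $Z$ at these times is pointwise $C^1$ in $s$. Its score is a sum of $k$ martingale differences, and has variance at most $Ck$. In particular $\int_E|\partial_sp^s|\le(Ck\int_Ep^s)^{1/2}$ for every measurable $E$. The theorems of Scheff\'e and Vitali show that $s\mapsto p^s$ is $C^1$ in $L^1$. The same then holds for every marginal, whose score is the conditional expectation of the full score.

Any nonempty $A$ can be completed to such a set by adding a bounded number of times. Hence $\|\E[\ell|Y_A]\|_{L^2}^2\le C|A|$.

Let $\ell_0$ be the orthogonal projection of $\ell$ on the closure of the space of sums $G=\sum_j\varphi_j(Y_j)$ with $\varphi_j\in C_c^\infty$. This closure contains the constants and all square integrable functions of a single $Y_j$. Thus $\ell_0$ is centred, and $\ell_1:=\ell-\ell_0$ satisfies $\E[\ell_1|Y_j]=0$. For the family \eqref{eq}, the law of $Y_j$ does not depend on $s$, so $\ell_0=0$.

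It remains to prove $|\E[G\ell]|\le C\|G\|_{L^2}$ when $\iota=0$. Let $u(t,z):=\E[\sum_{t_j>t}\varphi_j(Y_j)|Z_t=z]$, computed at $s$. This function has bounded space derivatives, and solves the backward equation between grid times. For the process with coefficient $s'$, It\^o's formula gives
\[
G=\varphi_0(Y_0)+u(0,Z_0)+s'\int_0^T\nabla_xu\cdot dB+\frac{s'^2-s^2}2\int_0^T\tr\nabla_x^2u\,dt .
\]
Taking $s'=s$ shows that $s^2\int_0^T\E|\nabla_xu|^2dt\le\E G^2$. Taking expectations and letting $s'\to s$ gives
\[
\E[G\ell]=s\int_0^T\!\!\int\tr(\nabla^2_xu)\,f_t\,dz\,dt=-s\int_0^T\!\!\int\nabla_xu\cdot\nabla_xf_t\,dz\,dt .
\]
By the Cauchy--Schwarz inequality, this is at most $(\int_0^T\mathcal I(f_t)dt)^{1/2}\|G\|_{L^2}$ in absolute value. Lemma \ref{l:dens}(i) concludes the proof. \qed

\subsection{Proof of Lemma \ref{l:clutter}}

Put $\nu=\kappa N$ and $\mathcal U:=\nu^{-(n+1)}\int w(y)\,\cC_0(dy_0)\cdots\cC_n(dy_n)$. Mecke's formula \cite[Theorem 4.1]{LP} states that
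\[
\E\int\varphi(y,\cC_j)\,\cC_j(dy)=\nu\int\E\varphi(y,\cC_j+\delta_y)\,dy .
\]
Applied in each frame, it shows that the integral in the lemma equals $\E[\Psi(\cC_0,\dots,\cC_n)\,\mathcal U]$. Its square is at most $\E\,\mathcal U^2$. The second moment measure of $\cC_j$ is $\nu^2dy\,dy'+\nu\,dy\,\delta_y(dy')$. Expand the product of these measures over $j$, and let $A$ be the set of frames in which the diagonal term is chosen. This gives $\E\,\mathcal U^2=\sum_A\nu^{-|A|}\|w_A\|_2^2$. The same computation with $|w|$ justifies the use of Fubini's theorem. \qed

\subsection{Proof of Proposition \ref{p:swap}}

Revealing more can only increase the norm of the conditional expectation, so we take $\kappa=0$. It suffices to consider an arbitrary sequence $s=s_n\to\sigma_0$.

\emph{Step 1: blocks.} Fix $m\ge2$, and reveal the labelled states $(Z^i_{t_{km}})_i$ for all $k$. Let $\cD_k$ be generated by the labelled states at the two ends of block $k$ and by the frames inside it. Let $S_k$ be the sum of the one-step scores of the states $Z^i$ over all particles and all steps of the block.

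The variable $\sum_i\ell^i$ is the conditional expectation of $\sum_kS_k$ given the labelled positions. By the Markov property, the conditional expectation of $S_k$ given all revealed data is $\E[S_k|\cD_k]$, and these variables are martingale differences. A last incomplete block has squared norm at most $CNm$. We prove below that, for any sequence of complete blocks,
\begin{equation}\label{block}
\limsup_n N^{-1}\|\E[S_k|\cD_k]\|^2_{L^2}\le4d/\sigma_0^2 .
\end{equation}
This gives $\limsup I_n/(Nn)\le4d/(m\sigma_0^2)$, and the proposition follows as $m\to\infty$.

Let the block start at $t$. Put $\xi^i:=(Z^i_t,\Theta^i)$, where $\Theta^i$ is defined with $h=\Delta$. Write $q_n=q^s_{t,\Delta}$ and $q=q^{\sigma_0}$. The $\xi^i$ are i.i.d., and $\cD_k\subset\sigma(\xi^1,\dots,\xi^N)$. We may therefore replace $S_k$ by $\sum_i\partial_s\log q_n(\xi^i)$.

\emph{Step 2: approximation of the Gaussian score.} Call $\theta_1,\dots,\theta_{m-1}$ the interior variables. Let $\mathcal T$ be the linear span of the functions
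\begin{equation}\label{gen}
\varphi=\partial_a(\psi*_l\eta)/q .
\end{equation}
Here $l<m$, $\partial_a$ is the derivative in one coordinate of $\theta_l$, and $*_l$ is convolution in $\theta_l$. The function $\eta\in C_c^\infty(\R^d)$ is a probability density, and $\psi\in C_c^\infty(\R^{d(m+1)})$ has integral zero.

The closure of $\mathcal T$ in $L^2(q)$ contains $\partial_a\partial_{a'}q/q$ for all interior coordinates $a,a'$. To see this, let $\psi$ be the $a'$-derivative of a smooth truncation of $q$, let $\eta$ tend to $\delta_0$, and then remove the truncation.

Under $q^s$, given $(\theta_m,\theta_{m+1})$, the interior variables are Gaussian with a mean independent of $s$ and a covariance $s^2\mathsf C$. By the heat equation,
\[
\partial_s\log q^s=\partial_s\log q^s_{\rm end}+s\sum_{a,a'}\mathsf C_{aa'}\,\partial_a\partial_{a'}q^s/q^s,
\]
where $q^s_{\rm end}$ is the density of $(\theta_m,\theta_{m+1})$. The first term is the scale score of a $2d$-dimensional Gaussian vector, and has variance $4d/s^2$. At $s=\sigma_0$, the squared distance from $\partial_s\log q^s$ to $\mathcal T$ is thus at most $4d/\sigma_0^2$.

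In Step 3 we construct, for each $\varphi$ in \eqref{gen} and each $\varepsilon>0$, a variable $\mathcal U$ and a centred function $\varphi_n$ such that
\begin{equation}\label{null}
\E[\mathcal U|\cD_k]=0,\qquad\Big\|\mathcal U-\sum_i\varphi_n(\xi^i)\Big\|^2_{L^2}=o(N),\qquad\limsup_n\|\varphi_n(\xi^1)-\varphi(\Theta^1)\|_{L^2}\le\varepsilon .
\end{equation}
By linearity this extends to all $\varphi\in\mathcal T$. Subtracting $\mathcal U$ from $S_k$, we obtain
\[
\|\E[S_k|\cD_k]\|_{L^2}\le\sqrt N\,\|\partial_s\log q_n-\varphi_n\|_{L^2}+o(\sqrt N).
\]
Lemma \ref{l:loc}(iii) then yields \eqref{block}.

\emph{Step 3: exchanging two points.} Put $\epsilon=\Delta^{3/2}$. For $\xi=(z,\theta)$, the position in the $l$-th frame of the block is $y=c+\epsilon\theta_l$, where $c=c(z)$ is the noiseless position. By Lemma \ref{l:dens}(i), $c(Z_t)$ has a density $\rho$ with $\|\rho\|_\infty+\|\nabla\rho\|_1\le C$. It also has a bounded second moment.

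Write $\theta_{-l}$ for the variables other than $\theta_l$, and list the $l$-th argument of $\psi$ first. For $v\in\R^d$ and $\zeta\in\{\eta,\partial_a\eta\}$, set
\[
[\psi,\zeta]_v(\xi):=\epsilon^{-d}\,\psi\Big(\frac{v-c}\epsilon,\theta_{-l}\Big)\,\zeta\Big(\frac{y-v}\epsilon\Big)\Big/q_n(z,\theta).
\]
On the support of the numerator, $\theta$ stays in a fixed compact set. There $q_n$ is bounded below for large $n$, by Lemma \ref{l:loc}(iii). Choose $\delta>0$ and a probability density $\psi_0\in C_c^\infty(\R^{d(m+1)})$. Define
\begin{gather*}
\mathsf k(\xi,\xi'):=\int\Big([\psi,\partial_a\eta]_v(\xi)\,[\psi_0,\eta]_v(\xi')-[\psi,\eta]_v(\xi)\,[\psi_0,\partial_a\eta]_v(\xi')\Big)\frac{dv}{\rho(v)\vee\delta},\\
\mathcal U:=\frac1{N-1}\sum_{i\ne i'}\mathsf k(\xi^i,\xi^{i'}).
\end{gather*}
Exchange $y$ and $y'$, keeping $z,z',\theta_{-l},\theta'_{-l}$ fixed. This map preserves Lebesgue measure in $(\theta_l,\theta'_l)$ and leaves the data generating $\cD_k$ unchanged. It reverses the sign of $\mathsf k(\xi,\xi')q_n(\xi)q_n(\xi')$. Hence $\E[\mathcal U|\cD_k]=0$.

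Let $\mathsf k_1$ and $\mathsf k_2$ be the expectations of $\mathsf k$ over its second and first argument respectively, and put $\varphi_n:=\mathsf k_1+\mathsf k_2$. We have $|\mathsf k|\le C\delta^{-1}\epsilon^{-d}\,\mathbf 1\{|c-c'|\le C\epsilon\}$. Hoeffding's decomposition gives
\[
\Big\|\mathcal U-\sum_i\varphi_n(\xi^i)\Big\|_{L^2}^2\le4\,\E\mathsf k^2\le C\delta^{-2}\epsilon^{-d}=C\delta^{-2}N/\lambda_n=o(N).
\]

Let $\bar\psi$ be the $l$-th marginal of $\psi$, and put $\bar\psi_\epsilon=\epsilon^{-d}\bar\psi(\cdot/\epsilon)$. Then $\E[\psi,\zeta]_v=(\int\zeta)\,\rho*\bar\psi_\epsilon(v)$, and similarly for $\psi_0$. Consequently
\[
\mathsf k_1=\int[\psi,\partial_a\eta]_v\,\alpha_1(v)\,dv,\quad \mathsf k_2=-\int[\psi_0,\partial_a\eta]_v\,\alpha_2(v)\,dv,\quad
\alpha_1:=\frac{\rho*\bar\psi_{0,\epsilon}}{\rho\vee\delta},\quad\alpha_2:=\frac{\rho*\bar\psi_\epsilon}{\rho\vee\delta}.
\]
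For bounded $\alpha$, the substitution $v=c+\epsilon u$ and the bound on $\|\nabla\rho\|_1$ give
\[
\E\Big|\int[\psi,\partial_a\eta]_v\,\alpha(v)\,dv\Big|^2\le C\int\rho\,\alpha^2+C\epsilon\|\alpha\|_\infty^2,
\]
with $C$ independent of $\delta$. The same holds with $\psi_0$ in place of $\psi$.

Since $\int\psi_0=1$ and $\int\psi=0$, the bounded functions $\rho*\bar\psi_{0,\epsilon}-\rho$ and $\rho*\bar\psi_\epsilon$ are $O(\epsilon)$ in $L^1$. Hence
\[
\int\rho\,\alpha_2^2\to0,\qquad\int\rho\,(\alpha_1-1)^2\le2\int_{\{\rho<\delta\}}\rho+o(1).
\]
The last integral tends to zero with $\delta$, uniformly in $n$, by the moment bound. Finally, $\int[\psi,\partial_a\eta]_v\,dv=\varphi q/q_n$, which converges uniformly to $\varphi$. Taking $\delta$ small proves \eqref{null}. \qed

\subsection{Proof of Lemma \ref{l:bias}}

Let $\cL$ be the generator of \eqref{ips}. Let $\mathcal A$ be the class of finite linear combinations, with coefficients bounded in $N$, of functions
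\[
N^{-a}\sum_{k_1,\dots,k_a}G(z_i,z_{k_1},\dots,z_{k_a}),\qquad a\ge0,
\]
where $G$ is smooth and all its derivatives have polynomial growth. This class is closed under products. It is also closed under $\cL$. Indeed, a drift term adds one averaged index, while a second-order term pairing two different arguments removes one index and leaves a factor $1/N$.

By Lemma \ref{l:chaos}, functions in $\mathcal A$ are $O_L(1)$ along $\mathbf Z=(Z^k)_k$. Iterating Dynkin's formula gives, for $\varphi\in\mathcal A$ and every $k$,
\begin{equation}\label{taylor}
\E[\varphi(\mathbf Z_{t+h})|\cG_t]=\sum_{l=0}^k\frac{h^l}{l!}\cL^l\varphi(\mathbf Z_t)+O_L(h^{k+1}).
\end{equation}
Since $\cL y_i=x_i$ and $\cL^2y_i=b^i$, the choice $k=d+1$ proves the statements on $\ddot y$ and $\dot y^+$.

For $u\le u'$, apply \eqref{taylor} to $Y^i_{t_j+uh}\cdot Y^i_{t_j+u'h}$, first at time $t_j+uh$ and then at time $t_j$. Let $U(h)$ denote $U^{i,k}_j$ with the step $k\Delta$ replaced by $h$. We obtain
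\[
h^3\,\E_j|U(h)|^2=\sum_{l=0}^{d+3}\mathsf a_lh^l+O_L(h^{d+4}),
\]
with coefficients independent of $h$. Also $U(h)=\sigma G+O_L(h^{1/2})$, where $G$ is standard normal by \eqref{white} and independent of $\cG_{t_j}$. Letting $h\to0$ shows that $\mathsf a_0=\mathsf a_1=\mathsf a_2=0$ and $\mathsf a_3=d\sigma^2$. The Lagrange weights satisfy $\sum_k\omega_kk^l=\mathbf 1_{\{l=0\}}$ for $0\le l\le d$, and the statement on $V^i_j$ follows. \qed

\subsection{Proof of Proposition \ref{p:one}}

A probability density on $\R^d$ is not harmonic. We can therefore choose $\varphi\in C_c^\infty(\R^d)$ with $\E\tr\nabla^2\varphi(Y^1_0)=1$. Regard $\varphi$ as a function of $y_1$. Then
\[
\cL\varphi=x_1\cdot\nabla\varphi,\qquad\cL^2\varphi=x_1^\top\nabla^2\varphi\,x_1+b^1\cdot\nabla\varphi ,
\]
and neither depends on $\sigma$. By \ref{a3}, $b^1$ is affine in the velocities. The only term of $\cL^3\varphi$ that depends on $\sigma$ is therefore $\sigma^2\tr\nabla^2\varphi$. Hence
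\[
\mathsf m_t(\sigma):=\E_\sigma\varphi(Y^1_t)=c_{N,t}+\frac{\sigma^2t^3}6+\int_0^t\frac{(t-u)^3}6\,\E_\sigma\cL^4\varphi(\mathbf Z_u)\,du,
\]
where $c_{N,t}$ does not depend on $\sigma$.

The function $\cL^4\varphi$ is a polynomial in $\sigma^2$ with coefficients in $\mathcal A$. When the systems at $\sigma$ and $\sigma'$ are driven by the same noise, corresponding particles are $O(|\sigma-\sigma'|)$ apart in $L^2$. The last integral is thus $Ct^4$-Lipschitz in $\sigma$. There is therefore $t_*>0$ such that
\[
|\mathsf m_t(\sigma)-\mathsf m_t(\sigma')|\ge c|\sigma-\sigma'|\qquad\text{for all }t\in[t_*/2,t_*]\text{ and all }N .
\]
Choose a grid time $t_j$ in this interval, and put $\hat{\mathsf m}:=N^{-1}\int\varphi\,d\cY_j-\kappa\int\varphi$. This statistic has mean $\mathsf m_{t_j}(\sigma)$ and, by Lemma \ref{l:chaos}, variance at most $C/N$. A minimizer $\tilde\sigma$ of $|\mathsf m_{t_j}(\cdot)-\hat{\mathsf m}|$ on $[\sigma_-,\sigma_+]$ satisfies $c|\tilde\sigma-\sigma|\le2|\hat{\mathsf m}-\mathsf m_{t_j}(\sigma)|$, which proves the result. \qed

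\end{document}
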